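# Manton's vortex dynamics on the plane and on closed surfaces: a sharp adiabatic limit and stability for exponentially long times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Manton's conjecture that, at coupling $\lambda=1+\epsilon$, vortices in his Chern–Simons–Schrödinger system follow a Hamiltonian flow on the vortex moduli space. The result holds on $\mathbb R^2$ and on closed surfaces, in the energy space, and uniformly over the moduli space. For initial data that are self-dual vortices, the error is $O(|\epsilon|e^{C|\epsilon t|})$, and the order $|\epsilon|$ is optimal. We also construct a corrected moduli space. Solutions starting on it stay exponentially close to it for times $e^{c/|\epsilon|}$.

## 1. Setting and results

### 1.1 The equations

Fix $N\ge1$. Let $\Sigma$ be $\mathbb R^2$, or a closed connected oriented Riemannian surface of area greater than $4\pi N$. Let $L\to\Sigma$ be a Hermitian line bundle, of degree $N$ in the closed case.

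A configuration $\psi=(A,\Phi)$ consists of a unitary connection, with magnetic field $B$, and a section of $L$. Variations are written $\xi=(a,\phi)$, with $D_{A+a}=D_A-ia$. A dot denotes the real pointwise inner product. The real $L^2$ product and norm are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$, and a prime on a functional denotes its $L^2$ gradient. Put
$$J(a,\phi)=(*a,i\phi),\qquad \Omega(\xi,\zeta)=\langle J\xi,\zeta\rangle,\qquad G_\psi f=(df,if\Phi),$$
$$m(\psi)=B-\tfrac12(1-|\Phi|^2),\qquad \eta(\psi)=\sqrt2\,\bar\partial_A\Phi,\qquad U(\psi)=\tfrac18\int(1-|\Phi|^2)^2 .$$
The energy is $E_\lambda=\frac12\|B\|^2+\frac12\|D_A\Phi\|^2+\lambda U$, where $\lambda=1+\epsilon$. Manton's system [M] is
$$\partial_t\psi=-JE_\lambda'(\psi)+G_\psi A_0,\qquad m(\psi)=0. \tag{1}$$
In components, the evolution equations are
$$\partial_tA-dA_0=-dB+*(i\Phi\cdot D_A\Phi),\qquad i(\partial_t-iA_0)\Phi=D_A^*D_A\Phi-\tfrac\lambda2(1-|\Phi|^2)\Phi .$$

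A **solution** on an interval $I\ni0$ means a distributional solution with $\psi\in C(I;H^1_{\rm loc})$, $A_0\in L^1_{\rm loc}(I;L^2_{\rm loc})$, and finite constant energy. No gauge is prescribed.

A **vortex** is a smooth finite-energy configuration $v$ with $\eta=m=0$ and $\int B=2\pi N$. The gauge classes of vortices form the moduli space $\mathcal M\cong\operatorname{Sym}^N\Sigma$ [JT, B]. Its tangent space is
$$K_v=\{\xi\in L^2: D\eta(v)\xi=0,\ Dm(v)\xi=0,\ G_v^*\xi=0\},$$
which has dimension $2N$ [S, DS]. Let $P_v$ be the orthogonal projection onto $K_v$. The $L^2$ product and $\Omega$ induce a distance $d_{\mathcal M}$ and a symplectic form $\Omega_0$ on $\mathcal M$. With $u=U|_{\mathcal M}$, Manton's reduced equation is
$$\dot q=\epsilon X_u(q),\qquad X_u=-JP_vU'(v). \tag{2}$$

Let $H^s_A$ be the Sobolev space defined using $D_A$ and the Levi-Civita connection, with negative orders defined by duality. We measure errors by the gauge-invariant quantity
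$$\operatorname{dist}(\psi,\tilde\psi)=\inf_{g\in H^2_{\rm loc}(\Sigma;S^1)}\|g\cdot\psi-\tilde\psi\|_{H^1_{\tilde A}} .$$

### 1.2 Previous results

**Closed surfaces.** Demoulini [D] proved global existence for data in $H^1\times H^2$. Demoulini and Stuart [DS] considered smooth solutions in the gauge $G_\psi^*\dot\psi=0$. They assumed that the data converge to a vortex in $H^1\times H^2$ and that $\|\dot\psi(0)\|_{H^1}=O(|\epsilon|)$. They proved convergence to (2) in $H^{s-1}\times H^s$, $s<2$, for $|\epsilon t|\le\tau_*$ with some $\tau_*>0$. Their compactness argument gives no rate.

**The plane.** Zhao [Z2] proved forward global well-posedness, with conservation of energy, in the gauge $A_0=\operatorname{div}A$. His result covers finite-energy data with $m=0$ and divergence-free $A\in L^4\cap\dot H^1$, and it produces solutions in the above sense. Using a quantitative Bogomolny inequality ([Z1], improving [H]), he also proved orbital stability of $\mathcal M$. That result does not determine the motion along $\mathcal M$, and [Z2] states the validity of (2) as an open conjecture of Manton. Formal and numerical studies are in [M, RS, KS].

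**Abstract slow–fast systems.** Kristiansen and Wulff [KW] construct exponentially accurate slow manifolds for analytic Hamiltonian systems with a semilinear fast equation. When the fast energy is positive definite, they prove stability for times of order $\epsilon^{-2}$.

### 1.3 New results

In Theorems 1 and 2, the positive constants $\epsilon_0,c,C,\kappa$ depend only on $\Sigma$ and $N$, and $0<|\epsilon|\le\epsilon_0$. In particular, the vortices may coincide or be arbitrarily far apart.

**Theorem 1 (Manton's conjecture).** Let $\psi$ be a solution and $q_0\in\mathcal M$. Suppose $\delta_0:=\operatorname{dist}(\psi(0),q_0)\le c$, and put $\delta=\|\eta(\psi(0))\|$. Let $q_M$ solve (2) with $q_M(0)=q_0$. Then for all $t\in I$,
$$\operatorname{dist}(\psi(t),q_M(t))\le C\big(\delta_0+|\epsilon|+\delta^2|t|\big)e^{C|\epsilon t|},\qquad \|\eta(\psi(t))\|\le C(\delta+|\epsilon|)e^{C|\epsilon t|}.$$
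The order $|\epsilon|$ is optimal. For each vortex $v_0$ there is $c(v_0)>0$ such that, for small $|\epsilon|$, any solution on $[0,1]$ with $\psi(0)=v_0$ satisfies
$$\sup_{0\le t\le1}\ \inf_{q\in\mathcal M}\operatorname{dist}(\psi(t),q)\ge c(v_0)|\epsilon| .$$

Thus the adiabatic limit holds on every bounded interval of $\epsilon t$ whenever $\delta_0\to0$ and $\delta=o(|\epsilon|^{1/2})$. The hypotheses of [DS] force $\delta=O(|\epsilon|)$, as shown in §7. If $\delta_0=O(|\epsilon|)$, the error tends to zero up to times $c|\epsilon|^{-1}\log(1/|\epsilon|)$.

**Theorem 2 (exponential accuracy and exponential times).** Put $\nu=e^{-\kappa/|\epsilon|}$. There is a gauge-equivariant map $\Psi(v)=v+W(v)$ on vortices with $\|W\|_{H^4_A}\le C|\epsilon|$ and $m(\Psi)=0$. It induces a symplectic form and a Hamiltonian on $\mathcal M$:
$$\Omega_\epsilon=\Psi^*\Omega=\Omega_0+O(\epsilon^2),$$
$$h_\epsilon=E_\lambda\circ\Psi-\pi N=\epsilon u-\epsilon^2\big\|(2\bar\partial_A\bar\partial_A^*+|\Phi|^2)^{-1}(\Phi\,\bar\partial B)\big\|^2+O(|\epsilon|^3).$$
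Define $X_\epsilon$ by $\Omega_\epsilon(X_\epsilon,\cdot)=dh_\epsilon$. Let $\psi$ be a solution with $\sigma:=\operatorname{dist}(\psi(0),\Psi(q_0))+\nu\le c$.

**(a)** If $q_\epsilon$ is the integral curve of $X_\epsilon$ through $q_0$, then for all $t\in I$,
$$\operatorname{dist}\big(\psi(t),\Psi(q_\epsilon(t))\big)\le C(\sigma+\sigma^2|t|)e^{C|\epsilon t|}.$$

**(b)** If $\sigma\le|\epsilon|$, there is a piecewise $C^1$ curve $q$ with $d_{\mathcal M}(q(0),q_0)\le C\sigma$ such that, for $t\in I$ with $|t|\le c|\epsilon|^{-3/4}\sigma^{-1/4}$,
$$\operatorname{dist}\big(\psi(t),\Psi(q(t))\big)\le C\sigma(1+|\epsilon t|),\qquad |\dot q-X_\epsilon(q)|\le C\sigma^2(1+|\epsilon t|),$$
and $|u(q(t))-u(q_0)|\le C|\epsilon|$.

For data $\psi(0)=\Psi(v_0)$ we have $\sigma=\nu$. Part (a) then follows a single reduced trajectory, with exponentially small error, up to times $c\epsilon^{-2}$. Part (b) keeps the solution within $C\nu^{3/4}$ of $\Psi(\mathcal M)$ up to time $e^{\kappa/(4|\epsilon|)}$. No non-resonance condition is needed.

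For example, for two vortices in the plane, $u$ is a function of their separation. If its derivative at the initial separation is nonzero, the separation in $q(t)$ changes by only $O(|\epsilon|)$ during this exponentially long time.

The last theorem strengthens the result of [DS] in its own gauge. It allows any $\tau_*$, reaches the endpoint $s=2$, and gives a rate.

**Theorem 3.** Let $\Sigma$ be closed, let $v_0$ be a vortex, and let $K_0,T_0>0$. There are $c,C>0$, depending on these data, with the following property. Let $v(t)$ solve $J\dot v=\epsilon P_vU'(v)$ with $v(0)=v_0$. Let $\psi$ be a smooth solution with $G_\psi^*\dot\psi=0$ and $\|\dot\psi(0)\|\le K_0|\epsilon|$, and suppose
$$\sigma_0:=\|\psi(0)-v_0\|_{H^1\times H^2}+|\epsilon|\le c .$$
Then $\|\psi(t)-v(t)\|_{H^1\times H^2}\le C\sigma_0$ for $|\epsilon t|\le T_0$.

**Methods and credit.** Symplectic modulation combined with energy conservation follows the approach of [FGJS]; see [S] for modulation theory of vortices. The iteration in Lemma 6 is of the type due to Neishtadt, Fraser–Roussel and MacKay (see [KW]). Demoulini and Stuart observed that complex linearity of the self-dual Hessian nearly conserves the $L^2$ norm of perturbations. In §4 we correct this norm to exponential accuracy, using Kato's adiabatic generator [K] and an idea from superadiabatic theory [N]. That step gives the exponential time scale. Adiabatic invariants are used for normal stability in nearly periodic systems in [BH].

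## 2. Uniform geometry of the moduli space

Until §7, implicit constants are independent of the vortex and of $\epsilon$. We write $\|\cdot\|_s$ for the $H^s$ norm defined by the vortex under consideration. By Kato's inequality, Sobolev and product estimates hold uniformly. In particular,
$$\|\xi\|_{L^4}^2\lesssim\|\xi\|\|\xi\|_1,\qquad L^{4/3}\subset H^{-1},\qquad L^1\subset H^{-2}.$$

### 2.1 Identities

Set $H=\frac12\|\eta\|^2+\epsilon U$ and $Y=-JH'$. Bogomolny's identity gives $E_\lambda=\pi N+H+\frac12\|m\|^2$ on $v+H^1$. Hence solutions in this space satisfy $\dot\psi=Y(\psi)+G_\psi A_0$ and conserve $H$.

Define $\iota(a,\phi)=(0,i\phi)$ and $\ell_\psi\xi=\sqrt2(\bar\partial_A\phi-ia^{0,1}\Phi)$. Direct computation gives
$$\begin{gathered}\eta(\psi+\xi)=\eta(\psi)+\ell_\psi\xi-\sqrt2\,ia^{0,1}\phi,\qquad G_{\psi+\xi}f=G_\psi f+f\iota\xi,\\ m(\psi+\xi)=m(\psi)+G_\psi^*J\xi+\tfrac12|\phi|^2 .\end{gathered}\tag{3}$$
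At any configuration,
$$\ell J=i\ell,\quad G^*JG=0,\quad \ell Gf=if\eta,\quad G^*H'=0,\quad DY\,Gf=f\iota Y. \tag{4}$$
The last three identities express gauge covariance. We also write
$$\mathcal G_\psi=G_\psi^*G_\psi=d^*d+|\Phi|^2,\qquad \mathcal L_\psi=\ell_\psi\ell_\psi^*=2\bar\partial_A\bar\partial_A^*+|\Phi|^2 .$$

**Lemma 4.** The following statements hold uniformly over vortices $v=(A,\Phi)$.

1. For each integer $s\ge0$, $\|D_A^s\Phi\|_{L^\infty}+\|B\|_s\le C_s$.
2. $\mathcal G_v,\mathcal L_v\ge c$, and both are isomorphisms $H^{s+2}\to H^s$ for each $s\in\mathbb Z$.
3. There is an orthogonal decomposition
$$L^2=K_v\oplus\operatorname{ran}G_v\oplus J\operatorname{ran}G_v\oplus\operatorname{ran}\ell_v^*. \tag{5}$$
The projection onto the last summand is $\Pi_0=\ell_v^*\mathcal L_v^{-1}\ell_v$. The projection $P_v$ is bounded between any two of the spaces $H^s$.
4. The operator $\Lambda=\ell_v^*\ell_v+G_vG_v^*-JG_vG_v^*J+P_v$ is self-adjoint with domain $H^2$. It commutes with $J$ and $\Pi_0$, and $\Lambda\ge c$. Also $\|\Lambda^{s/2}\xi\|\simeq\|\xi\|_s$ for integers $|s|\le2$.

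*Proof.* Vortices satisfy $|\Phi|\le1$ [JT, B], so $0\le B\le\frac12$. Elliptic regularity for the vortex equations, in Coulomb gauge on discs of fixed radius, gives uniform bounds on all covariant derivatives of $\Phi$ and $B$. Interpolation with $\|B\|_{L^1}=2\pi N$ proves 1.

On the plane, the Weitzenböck formula gives
$$\mathcal L_v=D_A^*D_A+B+|\Phi|^2\ge\tfrac12 .$$
The set $\{|\Phi|^2<\frac12\}$ has area at most $8\pi N$. Therefore
$$\|f\|^2\le2\|\Phi f\|^2+(8\pi N)^{1/2}\|f\|_{L^4}^2\le 2\|\Phi f\|^2+C\|f\|\|df\|,$$
and $\mathcal G_v\ge c$ follows. On a closed surface both operators are injective, because $\Phi$ has finitely many zeros. Compactness of the set of vortices modulo gauge makes their lower bounds uniform. Elliptic estimates, which are uniform by 1, now give 2.

The three ranges in (5) are closed by 2 and mutually orthogonal by (4). Their common orthogonal complement is $K_v$. The operator $\Lambda-P_v$ is the covariant Laplacian plus lower-order terms whose coefficients have uniformly bounded derivatives. Its kernel is $K_v$, so $\|\tau\|_s\lesssim\|\tau\|$ for $\tau\in K_v$. This proves 3.

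Finally, $\Lambda$ commutes with $J$, preserves each summand of (5), and is bounded below on each by 2. Ellipticity gives the rest of 4. ∎

### 2.2 Charts

**Lemma 5 (slice).** Fix an integer $s\ge1$. For $\|\zeta\|_s\le c_s$ there is a unique small $\chi\in H^{s+1}$, smooth in $\zeta$, such that
$$e^{i\chi}\cdot(v+\zeta)=v+\tilde\zeta,\qquad G_v^*\tilde\zeta=0 .$$
It satisfies $\|\chi\|_{s+1}+\|\tilde\zeta\|_s\lesssim\|\zeta\|_s$. Each gauge orbit contains at most one point $v+\tilde\zeta$ with $G_v^*\tilde\zeta=0$ and $\|\tilde\zeta\|_1\le c$.

*Proof.* The derivative in $\chi$ at the origin is $\mathcal G_v$, so the implicit function theorem applies uniformly. If $g$ relates two small points of the slice, then $g^{-1}dg$ is small in $H^1$ and $(g-1)\Phi_v$ is small in $L^2$. Coercivity of $\mathcal G_v$ makes $g-1$ small in $H^2$. Thus $g=e^{i\chi}$ with $\chi$ small, and local uniqueness gives $g=1$. ∎

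Fix a vortex $v_0$ and identify $K_{v_0}$ isometrically with $\mathbb R^{2N}$. By Lemma 4, the map $w\mapsto(\ell w,G^*Jw,G^*w)$ is an isomorphism from $K_{v_0}^\perp\cap H^s$ onto $H^{s-1}$. The equations
$$\eta(v_0+z+w)=0,\qquad m(v_0+z+w)=0,\qquad G_{v_0}^*w=0$$
are quadratic. The analytic implicit function theorem therefore gives vortices $v(z)=v_0+z+O(|z|^2)$, analytic in $z\in K_{v_0}$ with values in $v_0+H^8$. The radius and the bounds are independent of $v_0$. Each $v(z)$ is smooth by elliptic regularity.

Uniqueness in $H^1$ and Lemma 5 show that these maps are charts of $\mathcal M$. They also show that two charts differ by a smooth change of coordinates and a gauge transformation depending smoothly on $z$. Within a chart we use the norms of $v_0$, which are uniformly equivalent to those of $v(z)$ at all orders used below.

Differentiating the vortex equations and using (5), write
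$$\partial_jv=\tau_j+G_v\chi_j,\qquad \tau_j\in K_v,\qquad \chi_j=\mathcal G_v^{-1}G_v^*\partial_jv ,$$
where $\partial_j=\partial/\partial z^j$. The $\tau_j$ form a nearly orthonormal basis of $K_v$. For a gauge-equivariant family $F(v)$ of variations, operators, or real functions, define respectively
$$\nabla_jF=\partial_jF-\chi_j\iota F,\qquad \nabla_jF=\partial_jF-[\chi_j\iota,F],\qquad \nabla_jF=\partial_jF .$$
A gauge change $e^{i\theta(z)}$ adds $\partial_j\theta$ to $\chi_j$. Hence $\nabla_X=X^j\nabla_j$ is independent of the chart for any vector field $X$ on $\mathcal M$.

### 2.3 Analytic families

For an equivariant family $F$, write **$F=\mathcal O(b)$** in a given Banach space if, in every chart, $z\mapsto F(v(z))$ extends holomorphically to a complex ball $|z|<r$ with norm at most $C|b|$. Here $r$ and $C$ are independent of $v_0$ and $\epsilon$. All spaces are regarded as real and then complexified, so this complexification is unrelated to $J$.

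We may decrease $r$ finitely many times. These bounds are then stable under products, under $\nabla$, and under uniformly bounded inversion. In particular, $\tau_j$, $\chi_j$ and $U'(v)=(0,-B\Phi)$ are $\mathcal O(1)$ in $H^6$. The operators in Lemma 4 are $\mathcal O(1)$ between the corresponding spaces of orders $|s|\le6$.

**Lemma 6 (iteration).** Suppose an equivariant rule assigns to $v$ and $F$ a pair $(X,W)$. Here $X\in K_v$, and $W$ lies in a Banach space continuously embedded in the space of $F$. Assume that, in every chart, the rule is holomorphic for $|z|<r$ and $\|F\|\le|\epsilon|$, bounded by $C|\epsilon|$, and $C$-Lipschitz in $F$. Assume also that $\nabla_j-\partial_j=\mathcal O(1)$ on the space of $W$.

Then there is an equivariant family $F=\mathcal O(\epsilon)$ whose associated pair satisfies
$$\nabla_XW-F=\mathcal O(e^{-c/|\epsilon|}).$$

*Proof.* Put $F_0=0$ and $F_{p+1}=\nabla_{X_p}W_p$, where $(X_p,W_p)$ is associated with $F_p$. This recursion does not depend on a chart. In any chart, let $|\cdot|_p$ be the supremum norm on $|z|<r-pM|\epsilon|$, where $M$ is a constant and $M|\epsilon|\le1$. We have
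$$F_{p+1}-F_p=\nabla_{X_p}(W_p-W_{p-1})+\nabla_{X_p-X_{p-1}}W_{p-1}.$$
As long as the preceding iterates have norm at most $|\epsilon|$, Cauchy's estimate gives
$$|F_1|_1\le \frac{C_1}{M}|\epsilon|,\qquad |F_{p+1}-F_p|_{p+1}\le\frac{C_1}{M}|F_p-F_{p-1}|_p ,$$
with $C_1$ independent of $M$. Take $M=2C_1$. By induction, $|F_{p+1}-F_p|_{p+1}\le2^{-p-1}|\epsilon|$, and all iterates have norm at most $|\epsilon|$. Take $F=F_p$ with $p+1=\lfloor r/(2M|\epsilon|)\rfloor$. ∎

We use this lemma twice. We fix $\kappa$ so small that both remainders are $\mathcal O(\nu^2)$.

## 3. The corrected moduli space

For $\Psi=v+W$, put
$$e_j=\tau_j+\nabla_jW=\partial_j\Psi-G_\Psi\chi_j .$$

**Proposition 7.** There are families $W=\mathcal O(\epsilon)$ in $H^4$ and $\alpha=\mathcal O(\epsilon)$ in $H^3(\Sigma;\mathbb R)$ such that $m(\Psi)=0$ and the expansions in Theorem 2 hold. The vector field $X=X_\epsilon$ equals $\epsilon X_u+\mathcal O(\epsilon^2)$, and
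$$X^je_j=Y(\Psi)+G_\Psi\alpha+R,\qquad R=\mathcal O(\nu^2)\ \text{in }H^2. \tag{6}$$

*Proof.* Given a small $F\in H^2$, consider the system
$$X^j\tau_j+F=Y(\Psi)+G_\Psi\alpha+JG_\Psi\gamma,\qquad m(\Psi)=0,\qquad G_v^*W=0,\qquad \langle\tau_j,W\rangle=0 .$$
The unknowns are $(W,X,\alpha,\gamma)\in H^4\times\mathbb R^{2N}\times H^3\times H^3$. The equations take values in $H^2\times H^3\times H^3\times\mathbb R^{2N}$ and are polynomial in the unknowns. For $\epsilon=0$ and $F=0$, zero is a solution for every $z$. The linearization there is
$$\big(X^j\tau_j+J\ell_v^*\ell_vW-G_v\alpha-JG_v\gamma,\ \ G_v^*JW,\ \ G_v^*W,\ \ \langle\tau_j,W\rangle\big).$$
It is uniformly invertible by Lemma 4. Indeed, the last three entries determine $(1-\Pi_0)W$, and the four components of the first entry in (5) determine $X,\alpha,\gamma$ and $\Pi_0W$.

The analytic implicit function theorem gives a solution of size $O(|\epsilon|+\|F\|_2)$, Lipschitz in $F$. It is equivariant by uniqueness. Lemma 6 now yields
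$$X^je_j=Y(\Psi)+G_\Psi\alpha+JG_\Psi\gamma+R_0,\qquad R_0=\mathcal O(\nu^2).$$

Differentiating $m(\Psi)=0$ and using (4) gives
$$G_\Psi^*Je_j=0. \tag{7}$$
Apply $G_\Psi^*J$ to the equation for $X^je_j$. By (4) and (7), $\mathcal G_\Psi\gamma=G_\Psi^*JR_0$. Hence $\gamma=\mathcal O(\nu^2)$ in $H^3$, and its term can be absorbed in the remainder. This gives (6) for the present $X$.

By (4) and (7), $\Omega(\partial_j\Psi,\partial_k\Psi)=\Omega(e_j,e_k)$. So $\Omega_\epsilon$ is a well-defined closed form on $\mathcal M$. It is uniformly nondegenerate, because $e_j=\tau_j+\mathcal O(\epsilon)$ and $JK_v=K_v$. Pairing (6) with $e_k$ gives
$$\Omega_\epsilon(X,\partial_k)=\partial_kh_\epsilon+\mathcal O(\nu^2).$$
Thus $X-X_\epsilon=\mathcal O(\nu^2)$, and we may replace $X$ by $X_\epsilon$ in (6).

It remains to prove the expansions. Equation (6) implies
$$X^j\tau_j+J\ell_v^*\ell_vW+\epsilon JU'(v)-G_v\alpha=\mathcal O(\epsilon^2).$$
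Applying $P_v$ gives $X=\epsilon X_u+\mathcal O(\epsilon^2)$. Applying $\ell_v$ gives
$$\ell_vW=-\epsilon\theta+\mathcal O(\epsilon^2),\qquad \theta=\mathcal L_v^{-1}\ell_vU'(v)=-\sqrt2\,\mathcal L_v^{-1}(\Phi\,\bar\partial B).$$
The side conditions and (3) give $W=\Pi_0W+\mathcal O(\epsilon^2)$. Hence
$$h_\epsilon=\tfrac12\|\ell_vW\|^2+\epsilon u+\epsilon\langle\theta,\ell_vW\rangle+\mathcal O(\epsilon^3)=\epsilon u-\tfrac12\epsilon^2\|\theta\|^2+\mathcal O(\epsilon^3).$$
They also give $\Omega(W,\partial_kv)=\mathcal O(\epsilon^2)$. Therefore
$$(\Omega_\epsilon-\Omega_0)_{jk}=\partial_j\Omega(W,\partial_kv)-\partial_k\Omega(W,\partial_jv)+\Omega(\partial_jW,\partial_kW)=\mathcal O(\epsilon^2).\qquad∎$$

From now on $X=X_\epsilon$. Define the linearized generator
$$\mathcal A=DY(\Psi)+\alpha\iota .$$
By (4), $\nabla_j(Y(\Psi)+G_\Psi\alpha)=\mathcal Ae_j+G_\Psi\partial_j\alpha$. The definition of $e_j$ gives
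$$\nabla_je_k-\nabla_ke_j=-G_\Psi(\partial_j\chi_k-\partial_k\chi_j).$$
Applying $\nabla_j$ to (6) therefore yields
$$\nabla_Xe_j-\mathcal Ae_j=-(\partial_jX^k)e_k+G_\Psi f_j+\nabla_jR, \tag{8}$$
where $f_j=\partial_j\alpha+X^k(\partial_j\chi_k-\partial_k\chi_j)=\mathcal O(\epsilon)$ in $H^3$.

## 4. An almost conserved quadratic form

For $d=0,2$, let $\mathfrak B^d$ be the Banach space of real-linear operators that are bounded both $H^2\to H^{2-d}$ and $H^{d-2}\to H^{-2}$. These spaces are closed under adjoints. By interpolation, elements of $\mathfrak B^0$ are bounded on $H^s$ for $|s|\le2$, and elements of $\mathfrak B^2$ map $H^1$ to $H^{-1}$. The constants are uniform by Lemma 4(4). Thus $\mathfrak B^0$ is an algebra and $\mathfrak B^2$ is a bimodule over it.

The adjoint with respect to $\Omega$ is $T^\dagger=-JT^*J$. Since $DY=-JH''$,
$$\mathcal A^\dagger=-\mathcal A,\qquad \mathcal A=-J\Lambda\Pi_0+\mathcal O(\epsilon)\quad\text{in }\mathfrak B^2 .$$

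We first project away the tangent, gauge and constraint directions. Using (5), define
$$Z\big(b^j\tau_j+G_vf+JG_vg+\ell_v^*\theta\big)=b^je_j+G_\Psi f+JG_\Psi g .$$
Then $Z=1-\Pi_0+\mathcal O(\epsilon)$ in $\mathfrak B^0$, and $Z\Pi_0=0$. Set
$$\Pi=1-Z(Z^\dagger Z+\Pi_0)^{-1}Z^\dagger. \tag{9}$$
Since $(Z^\dagger Z+\Pi_0)^{-1}Z^\dagger Z=1-\Pi_0$, we obtain
$$\Pi Z=0,\qquad \Pi^2=\Pi=\Pi^\dagger,\qquad \Pi=\Pi_0+\mathcal O(\epsilon)\ \text{in }\mathfrak B^0 .$$
Next put
$$\tilde{\mathcal A}=\Pi\mathcal A\Pi+[\nabla_X\Pi,\Pi]-(1-\Pi)J\Lambda(1-\Pi).$$
The last term vanishes on $\operatorname{ran}\Pi$. It is included to make the leading part invertible on the whole space. Using $\Pi(\nabla_X\Pi)\Pi=0$, we find
$$\tilde{\mathcal A}^\dagger=-\tilde{\mathcal A},\qquad \tilde{\mathcal A}=-J\Lambda+\mathcal O(\epsilon)\ \text{in }\mathfrak B^2,\qquad \tilde{\mathcal A}\Pi=(\Pi\mathcal A+\nabla_X\Pi)\Pi. \tag{10}$$

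**Proposition 8.** There is a symmetric family $S=1+\mathcal O(\epsilon)$ in $\mathfrak B^0$ such that
$$\nabla_XS+S\tilde{\mathcal A}+\tilde{\mathcal A}^*S=\mathcal O(\nu^2)\quad\text{in }\mathfrak B^2. \tag{11}$$

*Proof.* Let $\mathfrak S^d\subset\mathfrak B^d$ consist of the symmetric operators that anticommute with $J$. These two properties are preserved by $\nabla$ and by left multiplication by $J$.

We claim that $T\mapsto\Lambda T+T\Lambda$ is a uniformly invertible map $\mathfrak S^0\to\mathfrak S^2$. Given $F\in\mathfrak S^2$, define $T=\int_0^\infty e^{-s\Lambda}Fe^{-s\Lambda}\,ds$ as a weak integral. The spectral theorem gives
$$|\langle\xi,T\zeta\rangle|\lesssim\|F\|_{\mathfrak B^2}\int_0^\infty\|\Lambda^{1/2}e^{-s\Lambda}\xi\|\,\|\Lambda^{1/2}e^{-s\Lambda}\zeta\|\,ds\lesssim\|F\|_{\mathfrak B^2}\|\xi\|\|\zeta\| .$$
For $\zeta\in H^2$ we have $\Lambda T\zeta=F\zeta-T\Lambda\zeta$ weakly, and the right side is in $L^2$. So $T$ is bounded on $H^2$. It is symmetric and anticommutes with $J$, hence $T\in\mathfrak S^0$. For injectivity, if $\Lambda T+T\Lambda=0$, then $e^{-s\Lambda}Te^{-s\Lambda}$ is constant in $s$ and tends to zero. This proves the claim.

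Write $\tilde{\mathcal A}=\mathcal C+\mathcal V$, with $\mathcal C$ skew-symmetric and $\mathcal V$ symmetric. By (10), $\tilde{\mathcal A}^*=J\tilde{\mathcal A}J$. So $\mathcal C=-J\Lambda+\mathcal O(\epsilon)$ commutes with $J$, and $\mathcal V=\mathcal O(\epsilon)$ lies in $\mathfrak S^2$. For $F\in\mathfrak S^2$, consider the Riccati equation
$$[\mathcal C,T]+\mathcal V-T\mathcal VT=F,\qquad T\in\mathfrak S^0 .$$
Its linear part is an $\mathcal O(\epsilon)$ perturbation of $T\mapsto-J(\Lambda T+T\Lambda)$. By the claim and the contraction principle, it has a unique small solution. This solution has size $O(|\epsilon|+\|F\|_{\mathfrak B^2})$, is holomorphic in $(z,F)$, and is Lipschitz in $F$.

Apply Lemma 6 with $X$ fixed and $W=T$. We obtain $T=\mathcal O(\epsilon)$ with $\nabla_XT-F=\mathcal O(\nu^2)$. Put $S=2(1+T)^{-1}-1$. Multiplying the left side of (11) by $1+T$ on both sides gives
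$$-2\nabla_XT+(1-T)(\mathcal C+\mathcal V)(1+T)+(1+T)(\mathcal V-\mathcal C)(1-T)=2(F-\nabla_XT).$$
This proves (11). ∎

## 5. Modulation in the energy space

### 5.1 Choice of gauge

**Lemma 9.** Let $\psi$ be a solution with $\psi(0)\in v_0+H^1$. After a gauge transformation equal to $1$ at $t=0$,
$$\psi-v_0\in C(I;H^1)\cap C^1(I;H^{-1}),\qquad A_0\in C(I;L^2). \tag{12}$$

*Proof.* Write $C_t$ for continuity on $I$. The energy density is nonnegative, continuous into $L^1_{\rm loc}$, and has constant integral. It is therefore continuous into $L^1$. Hence $B$, $D_A\Phi$ and $1-|\Phi|^2$ belong to $C_tL^2$.

The section $\Phi/\max(1,|\Phi|)$ is bounded, and its difference from $\Phi$ lies in $C_tL^4$. So multiplication by $\Phi$ maps $C_tL^2$ to $C_tH^{-1}$, and $C_tH^1$ to $C_tL^2$. By the constraint, the electric field satisfies
$$\mathcal E=\dot A-dA_0=\Phi\cdot D_A\Phi+*(i\Phi\cdot D_A\Phi)\in C_tH^{-1}.$$
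Define
$$\tilde A_0=-(1+d^*d)^{-1}d^*\mathcal E,\qquad b=\int_0^t(\mathcal E+d\tilde A_0),\qquad \chi=\int_0^t(\tilde A_0-A_0).$$
Then $\tilde A_0\in C_tL^2$, $b\in C^1_tH^{-1}$, and $A+d\chi=A(0)+b$. Moreover, $d^*b=-\int_0^t\tilde A_0$ and $*db=B(t)-B(0)$ both lie in $C_tL^2$. Hence $b\in C_tH^1$ and $\chi\in C_tH^2_{\rm loc}$. Since also $\dot\chi\in L^1_{\rm loc}L^2_{\rm loc}$, the product rule shows that $e^{i\chi}\cdot\psi$ is a solution with potential $\tilde A_0$.

In this gauge, $A-A_{v_0}\in C_tH^1$. With $D=D_{A_{v_0}}$ and $\phi=\Phi-\Phi_{v_0}$, it follows that $D\phi\in C_tL^2$. The Schrödinger equation gives $\dot\phi\in C_tH^{-1}$, so $\phi\in C^1_tH^{-1}$. Thus $(1+D^*D)\phi\in C_tH^{-1}$, and $\phi\in C_tH^1$. ∎

### 5.2 Decomposition

In a chart, write $\Psi(z)=\Psi(v(z))$ and $\nabla_t=\partial_t-\dot z^j\chi_j\iota$.

**Lemma 10.** Suppose (12) holds and $\rho(t):=\|\psi(t)-\Psi(v_0)\|_1\le c$ on an interval. After a gauge transformation preserving (12), we have $\psi=\Psi(z)+\xi$ in the chart at $v_0$, with $z\in C^1$, $|z|+\|\xi\|_1\lesssim\rho$, and
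$$G_\Psi^*\xi=0,\qquad \Omega(e_j,\xi)=0. \tag{13}$$
These conditions are independent of the chart. The transformation is trivial at any time when $\psi$ already has this form with $z$ and $\xi$ small.

*Proof.* Put $\xi=e^{i\chi}\cdot\psi-\Psi(z)$ and regard (13) as an equation for $(\chi,z)\in H^2\times\mathbb R^{2N}$. At $\psi=\Psi(0)$ and $(\chi,z)=0$, its linearization is, by (7),
$$(\chi,z)\longmapsto\big(\mathcal G_\Psi\chi-z^kG_\Psi^*e_k,\ -\Omega(e_j,e_k)z^k\big).$$
This triangular operator is uniformly invertible onto $L^2\times\mathbb R^{2N}$. The implicit function theorem gives a unique small $(\chi,z)$, smooth in $\psi\in v_0+H^1$, with the stated bound.

For time regularity, first take any curve $\psi$ that is $C^1$ into $v_0+H^1$. Differentiating (13) gives
$$G_\Psi^*\nabla_t\xi=-\dot z^k\,\iota e_k\cdot\xi,\qquad \Omega(e_j,\nabla_t\xi)=-\Omega(\nabla_{\dot z}e_j,\xi). \tag{14}$$
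Here
$$\nabla_t\xi=(\dot A,e^{i\chi}\dot\Phi)+G_{\Psi+\xi}(\dot\chi-\dot z^k\chi_k)-\dot z^ke_k .$$
So (14) is a linear system for $(\dot\chi-\dot z^k\chi_k,\dot z)$. As an operator $L^2\times\mathbb R^{2N}\to H^{-2}\times\mathbb R^{2N}$, it is a small perturbation of the triangular operator above, and is invertible. Consequently $(\dot\chi,\dot z)=\Gamma(\psi)\dot\psi$, where $\Gamma(\psi):H^{-1}\to L^2\times\mathbb R^{2N}$ is bounded and depends continuously on $\psi\in v_0+H^1$.

Mollification in time extends this identity, and (14), to curves satisfying (12). Hence $z\in C^1$ and $\chi\in C_tH^2\cap C^1_tL^2$, so the transformation preserves (12). ∎

### 5.3 The main inequalities

For this decomposition define
$$n=\dot z-X,\qquad w=\Pi\xi,\qquad Q=H(\psi)-h_\epsilon(z)+\nu^2,\qquad \mathcal I=\langle w,Sw\rangle+\nu^2 .$$
The quantities $Q$ and $\mathcal I$ are independent of gauge and chart.

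**Proposition 11.** If $\|\xi\|_1\le c$, then
$$Q\simeq\|\xi\|_1^2+\nu^2,\qquad \mathcal I\simeq\|\xi\|^2+\nu^2,\qquad \|\eta(\psi)\|+|\epsilon|\simeq\|\xi\|_1+|\epsilon|, \tag{15}$$
and
$$|n|\lesssim\sqrt{\mathcal IQ},\qquad |\dot Q|\lesssim|\epsilon|\sqrt{\mathcal IQ},\qquad |\dot{\mathcal I}|\lesssim Q^{3/2}. \tag{16}$$

*Proof.* **Step 1: coercivity.** Since $m(\psi)=m(\Psi)=0$, (3) gives
$$G_\Psi^*J\xi=-\tfrac12|\phi|^2,\qquad\text{equivalently}\qquad \Omega(G_\Psi f,\xi)=\tfrac12\int f|\phi|^2. \tag{17}$$
By (13), (17) and $JK_v=K_v$,
$$\|G_v^*\xi\|+\|G_v^*J\xi\|+\|P_v\xi\|\lesssim(|\epsilon|+\|\xi\|_1)\|\xi\|_1 .$$
Lemma 4(4) then gives $\|\ell_v\xi\|\simeq\|\xi\|_1$. Since $\|\eta(\psi)-\ell_v\xi\|\lesssim|\epsilon|+\|\xi\|_1^2$, the third relation in (15) follows.

By (6), (13) and (17),
$$\langle H'(\Psi),\xi\rangle=\Omega(Y(\Psi),\xi)=-\tfrac12\int\alpha|\phi|^2-\Omega(R,\xi).$$
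Expanding $H$ with (3), we obtain
$$H(\psi)-h_\epsilon=\tfrac12\|\ell_v\xi\|^2+O\big((|\epsilon|+\|\xi\|_1)\|\xi\|_1^2+\nu^2\|\xi\|\big).$$
This proves the first relation.

For any $\zeta$, (13) and (17) give $\Omega(Z\zeta,\xi)=\frac12\int f|\phi|^2$. Here $f=\mathcal G_v^{-1}G_v^*\zeta$ satisfies $\|f\|\lesssim\|\zeta\|_{-1}$. Hence $\|Z^\dagger\xi\|_1\lesssim\|\phi\|_{L^4}^2$, and (9) gives
$$\|\xi-w\|_1\lesssim\|\xi\|\|\xi\|_1. \tag{18}$$
Since $S=1+\mathcal O(\epsilon)$, the second relation follows.

**Step 2: the modulation equations.** Put $\beta=A_0-\alpha-\dot z^j\chi_j$. Subtracting (6) from the equation for $\psi$ gives, in $H^{-1}$,
$$\nabla_t\xi=\mathcal A\xi-n^je_j+G_\Psi\beta+\beta\iota\xi+\mathcal N-R, \tag{19}$$
where $\mathcal N=Y(\Psi+\xi)-Y(\Psi)-DY(\Psi)\xi$. From $H'=\ell^*\eta+\epsilon U'$ and (3), we have the pointwise bound $|\mathcal N|\lesssim|\xi||D\xi|+|\xi|^2+|\xi|^3$. Thus
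$$\|\mathcal N\|_{L^1}\lesssim\|\xi\|\|\xi\|_1,\qquad \|\mathcal N\|_{-1}\lesssim\|\xi\|_1^2,\qquad \|\beta\iota\xi\|_{-1}\lesssim\|\beta\|\|\xi\|_1. \tag{20}$$
Insert (19) in the first identity of (14) and invert $\mathcal G_\Psi:L^2\to H^{-2}$. After absorbing the term $\|\beta\|\|\xi\|_1$, we get
$$\|\beta\|\lesssim\|\xi\|_1+|n|+\nu^2 .$$
Insert (19) in the second identity of (14). Using (7) and $\mathcal A^\dagger=-\mathcal A$, we get
$$\Omega(e_j,e_k)n^k=\Omega(\nabla_Xe_j-\mathcal Ae_j,\xi)+\Omega(\nabla_ne_j,\xi)+\Omega(e_j,\mathcal N+\beta\iota\xi-R).$$
By (8), (13) and (17), the first term on the right is $O(|\epsilon|\|\xi\|^2+\nu^2)$. Since $e_j$ is bounded in $L^2\cap L^\infty$, it follows that
$$|n|\lesssim\|\xi\|\|\xi\|_1+\nu^2+(|n|+\|\beta\|)\|\xi\| .$$
Combining the bounds for $\beta$ and $n$ gives
$$|n|\lesssim\|\xi\|\|\xi\|_1+\nu^2\lesssim\sqrt{\mathcal IQ},\qquad \|\beta\|\lesssim\sqrt Q. \tag{21}$$

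**Step 3: the energy.** The energy $H(\psi)$ is constant, and $dh_\epsilon(X)=0$. So $\dot Q=-dh_\epsilon(n)$. Since $h_\epsilon=\mathcal O(\epsilon)$, the second inequality of (16) follows.

**Step 4: the quadratic form.** The projection $\Pi$ annihilates $e_j$ and $G_\Psi\beta$. By (19) and (10), $\nabla_tw=\tilde{\mathcal A}w+\mathcal R$, where
$$\mathcal R=(\nabla_X\Pi+\Pi\mathcal A)(\xi-w)+(\nabla_n\Pi)\xi+\Pi(\mathcal N+\beta\iota\xi-R).$$
By (18), (20) and (21), $\|\mathcal R\|_{-1}\lesssim Q$. Because $w\in C_tH^1\cap C^1_tH^{-1}$, we may differentiate $\mathcal I$:
$$\dot{\mathcal I}=\langle w,(\nabla_XS+S\tilde{\mathcal A}+\tilde{\mathcal A}^*S)w\rangle+\langle w,(\nabla_nS)w\rangle+2\langle Sw,\mathcal R\rangle .$$
By (11), this is $O(\nu^2Q+|n|Q+Q^{3/2})=O(Q^{3/2})$. ∎

## 6. Proofs of Theorems 1 and 2

### The decomposition is global

Choose the initial gauge so that $\rho=\|\psi(0)-\Psi(v_0)\|_1$ is small, where $[v_0]=q_0$. We can arrange $\rho\lesssim\delta_0+|\epsilon|$ in Theorem 1, and $\rho\lesssim\sigma$ in Theorem 2. Apply Lemmas 9 and 10, and set $q(t)=[v(z(t))]$.

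Since $|h_\epsilon|\lesssim|\epsilon|$ everywhere, $Q(t)\le Q(0)+C|\epsilon|$. By (15) and continuity, $\|\xi\|_1\lesssim\rho+|\epsilon|^{1/2}$ for as long as the decomposition exists. This is much smaller than the threshold in Lemma 10, so we can restart that lemma in the chart centred at the current vortex. By the continuity in (12), the steps have length bounded below on compact subintervals of $I$.

We obtain a piecewise $C^1$ curve $q$ on all of $I$, with $d_{\mathcal M}(q(0),q_0)\lesssim\rho$. The functions $Q$ and $\mathcal I$ are continuous across the restarts. Since $\mathcal I\lesssim Q$, (16) and Gronwall's inequality give
$$|\dot q-X_\epsilon(q)|\lesssim Q(t)\le Q(0)e^{C|\epsilon t|}. \tag{22}$$

### Two comparison estimates

Let $V=\mathcal O(\epsilon)$ be a vector field on $\mathcal M$. In our charts the metric is uniformly equivalent to the Euclidean one and has bounded derivatives. So the flow $\Theta_t$ of $V$ is complete, and $\|D\Theta_t\|\le e^{C|\epsilon t|}$. Estimating the length of the path $s\mapsto\Theta_{t-s}q(s)$ gives
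$$d_{\mathcal M}(q(t),\Theta_tq_0)\le e^{C|\epsilon t|}\Big(d_{\mathcal M}(q(0),q_0)+\Big|\int_0^t|\dot q-V(q)|\,ds\Big|\Big). \tag{23}$$

Next, if $\operatorname{dist}(\psi,q)\le1$, then for every $\tilde q\in\mathcal M$,
$$\operatorname{dist}(\psi,\tilde q)\lesssim\operatorname{dist}(\psi,q)+d_{\mathcal M}(q,\tilde q). \tag{24}$$
To see this, lift a unit-speed path from $q$ to $\tilde q$ so that its velocity lies in $K_v$. In a chart this is done by the gauge transformation $\exp(-i\int\chi_j\,dz^j)$. Along the lift, $A$ has bounded speed in $H^2$, while $\Phi$ and $D_A\Phi$ have bounded speed in $L^2$. Now use
$$D_{\tilde A}(\Phi+\phi-\tilde\Phi)=D_A\Phi-D_{\tilde A}\tilde\Phi+D_A\phi+i(A-\tilde A)(\Phi+\phi).$$
The same proof gives (24) with $\Psi(q)$ and $\Psi(\tilde q)$ as the reference configurations, since the $e_j$ are bounded in $H^2$.

### Proof of Theorem 1

By (15), $Q(0)\lesssim\delta^2+\epsilon^2$. Then (15) and (22) give
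$$\|\eta(\psi(t))\|+\operatorname{dist}(\psi(t),q(t))\lesssim(\delta+|\epsilon|)e^{C|\epsilon t|}.$$
Since $X_\epsilon=\epsilon X_u+\mathcal O(\epsilon^2)$, they also give
$$|\dot q-\epsilon X_u(q)|\lesssim(\delta^2+\epsilon^2)e^{C|\epsilon t|}.$$
Apply (23) with $V=\epsilon X_u$, and then (24). The upper bound follows, because $\delta\lesssim\delta_0$ by (3) and $\epsilon^2|t|\le|\epsilon|e^{|\epsilon t|}$.

For optimality, let $\psi(0)=v_0$. On $[0,1]$ we can keep the chart at $v_0$. By (21) and (22), $\zeta=\psi-v_0$ satisfies $\|\zeta\|_1+\|A_0\|\lesssim|\epsilon|$. Apply $i\ell_{v_0}$ to the equation for $\psi$. Since $\ell_{v_0}G_{v_0}=0$,
$$i\partial_t(\ell_{v_0}\zeta)=\mathcal L_{v_0}\ell_{v_0}\zeta+\epsilon\,\ell_{v_0}U'(v_0)+O(\epsilon^2)\quad\text{in }H^{-2}.$$
Also $\ell_{v_0}\zeta=\eta(\psi)+O(\epsilon^2)$ in $L^2$. Integration over $[0,1]$ gives
$$|\epsilon|\,\|\ell_{v_0}U'(v_0)\|_{-2}\lesssim\sup_{[0,1]}\|\eta(\psi)\|+\epsilon^2 .$$
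Now $\ell_{v_0}U'(v_0)=-\sqrt2\,\Phi\,\bar\partial B\ne0$. Indeed, the zero set of $\Phi$ is finite and nonempty, so the real function $B$ is not constant. Finally, (3) gives $\|\eta(\psi)\|\lesssim\inf_q\operatorname{dist}(\psi,q)$. ∎

### Proof of Theorem 2

Proposition 7 provides $\Psi$ and the expansions. By (15), $Q(0),\mathcal I(0)\le C_0\sigma^2$. Part (a) follows from (22), from (23) with $V=X_\epsilon$, and from (24).

For (b), consider the maximal interval around $0$ on which $\mathcal I\le2C_0\sigma^2$. There (16) gives $|\frac d{dt}\sqrt Q|\lesssim|\epsilon|\sigma$, so
$$\sqrt{Q(t)}\lesssim\sigma(1+|\epsilon t|). \tag{25}$$
The last inequality of (16) then gives
$$\mathcal I(t)\le C_0\sigma^2+C\sigma^3|t|(1+|\epsilon t|)^3 .$$
Suppose $\sigma\le|\epsilon|$ and $|\epsilon t|\le c(|\epsilon|/\sigma)^{1/4}$, with $c\le1$. Then $\sigma|t|(1+|\epsilon t|)^3\le8c$. For small $c$ we get $\mathcal I\le\frac32C_0\sigma^2$. By continuity, this bound and (25) hold throughout the stated time range.

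The first two assertions of (b) now follow from (15) and (16). In the same range, (25) gives $Q\lesssim\epsilon^2$. Therefore
$$|h_\epsilon(q(t))-h_\epsilon(q(0))|=|Q(t)-Q(0)|\lesssim\epsilon^2 .$$
Since $h_\epsilon=\epsilon u+O(\epsilon^2)$ and $|u(q(0))-u(q_0)|\lesssim\sigma$, the last assertion follows. ∎

## 7. Proof of Theorem 3

Constants may now depend on $v_0$, $K_0$ and $T_0$. The curve $v(t)$ is the lift of $q_M$ with velocity in $K_v$. As a function of $\epsilon t\in[-T_0,T_0]$ it is a fixed curve, so its covariant norms are equivalent to fixed Sobolev norms.

Work on the maximal subinterval of $|\epsilon t|\le T_0$ around $0$ on which $\|\psi-v\|_{H^1\times H^2}\le c_1$, where $c_1$ is small. There $\Phi$ is bounded and $\|\eta\|_1\lesssim c_1$. Also $\ell_\psi^*:H^1\to L^2$ is a small perturbation of $\ell_v^*$. Writing $Y=Y(\psi)$, we therefore have
$$\|\eta\|_1\lesssim\|\ell_\psi^*\eta\|\lesssim\|Y\|+|\epsilon|. \tag{26}$$

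**Step 1: the initial data.** The gauge condition says that $\dot\psi=Y+G_\psi A_0$ is orthogonal to $\operatorname{ran}G_\psi$. Thus $\|\dot\psi\|\le\|Y\|$, and (4) gives
$$\|G_\psi A_0\|^2=\int A_0|\eta|^2+\epsilon\langle G_\psi A_0,JU'\rangle .$$
Since $\|A_0\|\lesssim\|G_\psi A_0\|$, we obtain
$$\|G_\psi A_0\|\lesssim\|\eta\|_{L^4}^2+|\epsilon|\lesssim c_1\|Y\|+|\epsilon| .$$
So $\|Y\|\lesssim\|\dot\psi\|+|\epsilon|$. At $t=0$ this gives $\|Y\|+\|\eta\|_1\lesssim|\epsilon|$. Theorem 1 now yields
$$\|\eta(\psi(t))\|\lesssim|\epsilon|,\qquad \operatorname{dist}(\psi(t),v(t))\lesssim\sigma_0. \tag{27}$$

**Step 2: the velocity.** By (4), $\dot Y=-JH''Y+A_0\iota Y$. Hence $\frac12\frac d{dt}\|Y\|^2=\langle JY,H''Y\rangle$. The part $\ell^*\ell$ of $H''$ contributes zero, because $\ell J=i\ell$. The one-form component of $Y$ has modulus $|\Phi||\eta|$. So (3), (26) and (27) give
$$\Big|\frac d{dt}\|Y\|^2\Big|\lesssim\int|\eta|^2|Y|+|\epsilon|\|Y\|^2\lesssim\|\eta\|\|\eta\|_1\|Y\|+|\epsilon|\|Y\|^2\lesssim|\epsilon|(\|Y\|^2+\epsilon^2).$$
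By Gronwall's inequality,
$$\|\dot\psi\|+\|\eta\|_1\lesssim|\epsilon|. \tag{28}$$

**Step 3: the estimate modulo gauge.** By Lemma 5, write $e^{i\chi}\cdot\psi=v+\zeta$, with $\zeta=(a,\phi)$, $G_v^*\zeta=0$ and $\chi$ small in $C_tH^2$. The implicit function theorem shows that $\chi\in C^1_tH^2$. The uniqueness statement of Lemma 5 and (27) give $\|\zeta\|_1\lesssim\sigma_0$. By (3),
$$\sqrt2\,\bar\partial_{A_v}\phi=e^{i\chi}\eta(\psi)+\sqrt2\,ia^{0,1}(\Phi_v+\phi).$$
The elliptic estimate and (28) give $\|\phi\|_2\lesssim\sigma_0(1+\|\phi\|_2)$. Hence $\|\phi\|_2\lesssim\sigma_0$.

**Step 4: the gauge.** Differentiate $G_v^*\zeta=0$, and use $G_v^*\dot v=0$ and $G_\psi^*\dot\psi=0$. This gives
$$G_v^*G_{v+\zeta}\dot\chi=i\phi\cdot e^{i\chi}\dot\Phi-i\dot\Phi_v\cdot\phi .$$
The operator on the left is a small perturbation of $\mathcal G_v:H^2\to L^2$. The right side is $O(\sigma_0|\epsilon|)$ in $L^2$. So $\|\dot\chi\|_2\lesssim\sigma_0|\epsilon|$. Since $\|\chi(0)\|_2\lesssim\sigma_0$, we get $\|\chi(t)\|_2\lesssim\sigma_0$.

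Consequently $\|\psi-v\|_{H^1\times H^2}\le C\sigma_0$. For small $\sigma_0$ this is less than $c_1/2$, so the estimate holds for all $|\epsilon t|\le T_0$. ∎
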